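# Hedonic Diversity Games: The Cost of Colors and Coalition Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian, Hamm, Knop, Schierreich and Suchý classified the parameterized complexity of Nash and individual stability in hedonic diversity games. Their fixed-parameter algorithm for $\gamma$ colors and coalitions of size at most $\sigma$ is triple-exponential. We give double-exponential algorithms and show that, unless $\mathsf{NP}\subseteq\mathsf{SUBEXP}$, they are optimal up to a constant factor in the top exponent, throughout the range of $\gamma$ and $\sigma$. The two stability notions turn out to differ: for fixed $\sigma\ge3$, Nash stability takes time $2^{\gamma^{O(1)}}n$, whereas individual stability is double-exponential in $\gamma$. We also show that the exponents of the two main XP algorithms are optimal unless $k$-Clique can be solved in time $f(k)N^{o(k)}$. Finally, individual stability is NP-complete with three colors, which closes a gap left by Boehmer and Elkind.

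## 1. Introduction

In a hedonic diversity game [2, 3], every agent has a color and ranks coalitions by the proportions in which the colors occur. The basic computational task (HDG) is to decide whether the agents can be partitioned so that

- nobody gains by moving to another coalition (*Nash stability*), or
- nobody gains by moving to a coalition whose members all accept her (*individual stability*).

Ganian et al. [1] studied HDG with respect to the number $\gamma$ of colors, the number $\tau$ of preference lists, and upper bounds $\sigma$ and $\rho$ on the size and number of coalitions. Their classification is the same for both stability notions. Its positive side rests on three algorithms, and they asked whether the running times can be improved.

**Our Contribution.** The parameter that governs the fixed-parameter case is
$$P=\binom{\gamma+\sigma}{\sigma}\le\min\{(\gamma+1)^\sigma,\ (\sigma+1)^\gamma,\ 2^{\gamma+\sigma}\}.$$

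**Theorem 1.** *Let $\gamma,\sigma\ge2$. Put $Q=2^\gamma P$ for individual stability with $\sigma\ge3$, and $Q=P$ in all other cases.*

1. *HDG with $n$ agents can be solved deterministically in time $2^{Q^{O(1)}}n^{O(1)}$.*
2. *Let $\mathcal F$ be any family of pairs $(\gamma,\sigma)$ in which, given $m$, a pair with $m\le Q\le m^{O(1)}$ can be found in time $m^{O(1)}$. Unless $\mathsf{NP}\subseteq\mathsf{SUBEXP}$, HDG restricted to $\mathcal F$ cannot be solved in time $2^{Q^{o(1)}}n^{O(1)}$.*

Part 2 applies, for example, to each fixed $\gamma$, to each fixed $\sigma$, and to $\gamma=\sigma$. Our individual bounds are finer. In the table, the new algorithms are randomized, and the last column gives a problem that reduces to HDG.

| Parameter | Time in [1] | New time | HDG encodes |
|---|---|---|---|
| $\gamma+\sigma$, Nash | $2^{2^{\gamma^{O(\sigma)}}}n$ | $(\log 2P)^{O(P)}n$ | 3-SAT of size $\Omega(P)$ |
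| $\gamma+\sigma$, individual | $2^{2^{\gamma^{O(\sigma)}}}n$ | $(\log 2P)^{O(\gamma^52^\gamma P)}n$ | 3-SAT of size $\Omega(P)$, and of size $1.889^\gamma$ if $\sigma\ge3$ |
| $\gamma+\tau$ | $n^{O(\gamma^2\tau)}$ | | $\Omega(\gamma^2\tau)$-Clique |
| $\gamma+\rho$ | $2^{\gamma^2}n^{O(\gamma\rho)}$ | | $\Omega(\gamma\rho)$-Clique |

The number $1.889$ approximates $\lambda=3/2^{2/3}$, which also appears on the algorithmic side: for fixed $\sigma$, we decide individual stability in time $n^{\lambda^{\gamma+o(\gamma)}}$.

Our last result concerns games with no bound on the size or number of coalitions. Boehmer and Elkind [3] showed that individually stable outcomes always exist for two colors, and that deciding their existence is NP-complete for five. We prove NP-completeness for three.

**Related Work.** Our algorithms start from an idea of [1]: guess whether each kind of coalition occurs never, once, or repeatedly. Assigning agents to guessed coalitions by flows appears in [1, 3], and integer programming was applied to two-color roommate problems in [4]. Our main saving comes from keeping agent types out of the integer variables. Our reductions adapt the stalking agents of [3] and the cyclic trap of [1, 3]. Lemma 7 is the hashing argument of Coppersmith and Winograd [10], see also [11].

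The question in [1] refers to the Exponential Time Hypothesis. A recent OpenAI preprint, which we know only through its citation in [14], announces that this hypothesis is false. None of our results assumes it. We state the lower bounds as unconditional reductions and derive Theorem 1 from the weaker assumption $\mathsf{NP}\not\subseteq\mathsf{SUBEXP}$, which is used in the same way in [13].

## 2. Preliminaries

### 2.1 Hedonic Diversity Games

There are $n$ agents, each with a color in $[\gamma]=\{1,\dots,\gamma\}$. Color classes may be empty. The *composition* of a coalition is the vector $v$ counting its members of each color. Its *size* is $|v|=\sum_c v(c)$ and its *palette* is $v/|v|$. We write $e_c$ for the unit vector of color $c$. There are $P-1$ nonzero compositions of size at most $\sigma$.

A composition is *homogeneous* if it has only one color, and *primitive* if its entries have greatest common divisor 1. The compositions with the same palette as a primitive $v$ are exactly the positive integer multiples of $v$.

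Each agent $a$ has a weak order $\succeq_a$ on palettes, given by a comparison oracle, and $\tau$ is the number of distinct orders. We apply $\succeq_a$ to compositions through their palettes. An agent is *indifferent* if she ranks all palettes equally.

An *outcome* is a partition of the agents. An agent has an *NS-deviation* if she strictly gains by joining another coalition of the outcome or by being alone. It is an *IS-deviation* if every member of the joined coalition weakly gains. An outcome without such deviations is *Nash stable* or *individually stable*, respectively. Nash stability implies individual stability, which implies that nobody prefers being alone to her coalition.

**HDG-Nash** and **HDG-Individual** ask for a stable outcome with at most $\rho_{\ge1}$ coalitions, at most $\rho_{\ge2}$ of them non-singletons, each of size at most $\sigma$. As in [1], these bounds restrict the outcome and not the deviations. The parameter $\rho$ stands for either of $\rho_{\ge1}$ and $\rho_{\ge2}$.

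### 2.2 Tools

Logarithms are binary, and $\mathsf{SUBEXP}=\bigcap_{\varepsilon>0}\mathsf{DTIME}(2^{L^\varepsilon})$, where $L$ is the input length. We use four known results.

- **(T1)** An integer linear program with $d$ variables and encoding length $L$ can be solved in deterministic time $d^{O(d)}L^{O(1)}$ [5] and in randomized time $(\log 2d)^{O(d)}L^{O(1)}$ [6].
- **(T2)** Every nonnegative integer combination of vectors from a set $X\subseteq\{0,1\}^d$ is such a combination of at most $2d\log(4d)$ vectors from $X$ [7].
- **(T3)** Given a multigraph with integer edge weights of absolute value at most $W$, one can test for a perfect matching of a prescribed total weight in randomized time polynomial in $W$ and the size of the graph [8].
- **(T4)** For odd primes $p$, there is a set $S\subseteq\mathbb Z_p$ of size $p^{1-o(1)}$ in which $a+b=2c$ implies $a=b=c$ [9].

## 3. Algorithms

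We first make stability a property of single coalitions. In this section, a composition that belongs to no coalition containing $a$ is treated as worse for $a$ than all those that do. Agent $a$ *vetoes* color $c$ in $v$ if $v\succ_a v+e_c$. A coalition is *open* to $c$ if no member vetoes $c$ in its composition.

A *profile* is a set of *classes* $k=(v_k,O_k)$, where $1\le|v_k|\le\sigma$ and $O_k\subseteq[\gamma]$. Each class is marked *single* or *multiple*. An agent $a$ of color $c$ is *content* in $k$ if $v_k\succeq_a e_c$ and
$$v_k\succeq_a v_l+e_c\quad\text{for every class } l \text{ with } c\in O_l,\text{ except for } l=k \text{ when } k \text{ is single.}$$
An outcome *follows* the profile if its coalitions can be assigned to classes so that:

- a coalition assigned to $k$ has composition $v_k$, its members are content in $k$, and it is open to no color outside $O_k$;
- each single class receives at most one coalition.

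A *Nash profile* is one with $O_k=[\gamma]$ for all $k$.

**Lemma 2.** *An outcome with coalitions of size at most $\sigma$ is Nash stable if and only if it follows a Nash profile. It is individually stable if and only if it follows a profile with at most $\gamma+1$ classes per composition.*

*Proof.* Suppose the outcome follows a profile. Let an agent of color $c$ in a coalition of class $k$ consider another coalition, of class $l$. If $c\notin O_l$, she is vetoed. Otherwise she does not gain, because $l\ne k$ or $k$ is multiple. She does not gain by being alone either. For Nash profiles the vetoed case does not arise.

Conversely, given a Nash stable outcome, take one class for each occurring composition, and mark it multiple if it occurs at least twice.

Given an individually stable outcome, let $O(C)$ be the set of colors to which $C$ is open. Let $O_v$ be the set of colors to which at least two coalitions of composition $v$ are open. Assign a coalition $C$ of composition $v$ to the class $(v,O(C)\cup O_v)$, and mark a class multiple if it receives at least two coalitions. Each color outside $O_v$ lies in $O(C)$ for at most one such $C$. Hence $v$ has at most $\gamma+1$ classes.

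To check contentment, let $a\in C$ have color $c$, let $k$ be the class of $C$, and let $c\in O_l$, where $l\ne k$ or $k$ is multiple. If $c\in O_{v_l}$, two coalitions of composition $v_l$ are open to $c$. If not, every coalition of class $l$ is open to $c$. In both cases some coalition other than $C$ has composition $v_l$ and is open to $c$. Stability gives $v_k\succeq_a v_l+e_c$. ∎

There are at most $3^P$ Nash profiles, and $2^{O(\gamma^2P)}$ profiles with at most $\gamma+1$ classes per composition.

Fix a profile. A *role* is a triple $(k,c,B)$ with $B\subseteq[\gamma]$. An agent can *play* it if she has color $c$, is content in $k$, and vetoes every color of $B$ in $v_k$. A *pattern* of class $k$ is a multiset of roles of class $k$, with $v_k(c)$ roles of each color $c$, whose nonempty sets $B$ partition $[\gamma]\setminus O_k$.

A coalition meets the conditions for class $k$ exactly when its members can play the roles of some pattern of class $k$. A pattern is determined by its roles with $B\neq\emptyset$, so a class has at most $\gamma^{2\gamma}$ patterns.

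**Theorem 3.** *HDG-Nash can be solved in randomized time $(\log2P)^{O(P)}n$, and HDG-Individual in randomized time $(\log2P)^{O(\gamma^52^\gamma P)}n$. The same bounds hold deterministically with $P$ in place of $\log 2P$.*

*Proof.* We branch over the profiles. For a set $\mathcal Q$ of patterns, introduce an integer variable $x_p\ge0$ for each $p\in\mathcal Q$. Let $p(r)$ be the multiplicity of role $r$ in $p$, and abbreviate $y_r=\sum_p p(r)x_p$. Impose
$$\sum_p x_p\le\rho_{\ge1},\qquad \sum_{|p|\ge2}x_p\le\rho_{\ge2},\qquad \sum_r y_r=n,$$
$$\sum_{p\text{ of class }k}x_p\le1\quad\text{for each single class }k.$$
For every set $S$ of roles that have a common color and occur in $\mathcal Q$, also impose
$$\sum_{r\in S}y_r\le|\{a: a\text{ can play a role in }S\}|.$$
By Hall's theorem, these last inequalities say that $y_r$ copies of each role $r$ can be given to distinct agents. Since $\sum_r y_r=n$, every agent is used. So the program is feasible if and only if some outcome within the bounds follows the profile using patterns from $\mathcal Q$.

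In a Nash profile, each class has one pattern, and we let $\mathcal Q$ contain them all. There are fewer than $P$ variables and fewer than $P$ occurring roles per color. The program therefore has $2^{O(P)}$ constraints, and it can be written down in time $2^{O(P)}n$. Now apply (T1).

For individual stability we first shrink $\mathcal Q$. Encode a pattern of class $k$ by the incidence vector of its roles with $B\neq\emptyset$, followed by a coordinate equal to 1. This is a 0/1 vector of dimension at most $\gamma2^\gamma$, and every multiplicity $p(r)$ is a linear function of it. By (T2), any solution can be rewritten to use $O(\gamma^22^\gamma)$ patterns of class $k$, without changing any $y_r$ or the number of coalitions of that class.

It thus suffices to try all sets $\mathcal Q$ of size $O(\gamma^32^\gamma P)$. There are $2^{O(\gamma^52^\gamma P)}$ of them. Each color has at most $(\gamma+1)2^\gamma P$ roles, so each program has $2^{O(\gamma2^\gamma P)}$ constraints. Again (T1) gives the stated bounds. ∎

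Our second algorithm uses the fact that at most two members of a coalition are responsible for many vetoes.

**Theorem 4.** *For $\sigma\le2$, HDG-Individual can be solved deterministically in time $2^{O(\gamma^7)}n^{O(1)}$. In general it can be solved in randomized time $2^{O(\gamma^3P^2)}n^{O(\gamma^2P\lambda^\gamma)}$.*

*Proof.* Assume $\sigma\le n$ and fix a profile. In each pattern, call two roles with the largest sets $B$ its *leaders*; a pattern of size one has one leader. The other roles are *followers*. The sets in a pattern are disjoint, so followers have $|B|\le\gamma/3$. Since $\sum_{i\le\gamma/3}\binom\gamma i\le\lambda^\gamma$, there are $K=O(\gamma^2P\lambda^\gamma)$ follower roles. If $\sigma\le2$, there are none.

The roles an agent can play are determined by her color, the classes in which she is content, and her vetoes in those classes. So there are $2^{O(\gamma^2P)}$ kinds of interchangeable agents. For each single class, guess whether it is used, its pattern, and the kinds of its leaders, and set such agents aside. This gives $2^{O(\gamma^3P^2)}$ branches.

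On the remaining agents, build a multigraph with loops and weights in $\mathbb Z^{K+2}$.

- Take a pattern of a multiple class, and one or two agents who can play its leader roles. Add a loop or an edge on these agents. Its weight records the followers of the pattern, one coalition, and whether this coalition is a non-singleton.
- For each follower role $r$ and each agent who can play it, add a loop whose weight is $-1$ in coordinate $r$ and zero elsewhere.

The desired outcomes correspond to sets of edges and loops that cover each remaining agent exactly once and have a suitable total weight. Namely, the follower coordinates must cancel the followers required by the single classes, and the two counters must respect the remaining bounds on the number of coalitions. We try all values of the counters.

All coordinates of a total weight have absolute value at most $n^2$, so the vectors can be encoded as integers of magnitude $n^{O(K+1)}$. To remove loops, add a copy of each vertex, join the copies by a clique of weight zero, and turn each loop into an edge to the copy. Then apply (T3).

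If $\sigma\le2$, the counters depend only on the number $s$ of loops used. For each admissible $s$, add $s$ new vertices adjacent to all agents that have a loop, delete the loops, and test for an ordinary perfect matching. Here $P=O(\gamma^2)$. ∎

## 4. Algorithmic Lower Bounds

### 4.1 Colors and Coalition Size

A *formula of size $m$* is a CNF formula with at most $m$ variables and clauses in total, at most three literals per clause, and at most two occurrences of each literal. A 3-CNF formula with $m$ clauses is equisatisfiable with one of size $O(m)$: give each occurrence its own variable and link the copies by a cycle of implications [12].

We will often use an equivalent *packing instance*, whose elements are *keys* and *guests*. There is a guest for each occurrence of a literal, and a key for each variable and each clause. The *options* are the following sets.

- A variable has one option for each truth value. It consists of the variable's key and the guests of the occurrences that this value falsifies.
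- A clause has one option for each occurrence in it. It consists of the clause's key and the guest of that occurrence.

Pad each option to size three with private guests. There are at most $3m$ options. Each key lies in at most three of them and each guest in at most two. The formula is satisfiable if and only if some pairwise disjoint options cover all keys.

The following *pursuit gadget* forces designated agents, also called keys, into chosen coalitions. Fix a color $z$ that no key has. For a color $c$ held by a key, a *$c$-escort* is a palette supported on $\{c,z\}$ whose $z$-share lies in $[\frac12,1)$. The gadget requires the following.

- A key of color $c$ ranks first a set of *preferred* palettes, none of them homogeneous or an escort. Next come the $c$-escorts, with larger $z$-share strictly better. All other palettes are tied at the bottom.
- All other agents of such a color $c$ rank escorts strictly below being alone.
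- Each agent of color $z$ is indifferent or a *pursuer*. Pursuers have three indifference classes: escorts with $z$-share above $\frac12$ first, then being alone and escorts with $z$-share $\frac12$, then everything else.
- There are $\sigma n'+1$ pursuers, where $n'$ is the number of agents not of color $z$.

**Lemma 5.** *In every individually stable outcome with coalitions of size at most $\sigma$, every key has a preferred palette.*

*Proof.* By counting, some pursuer $p$ lies in a coalition $Z$ consisting only of color $z$. A key in her bottom class would join $Z$, creating an escort, and all members of $Z$ would accept her.

Suppose a key of color $c$ lies in a coalition $C$ whose palette is an escort. All members of color $c$ are keys, since any other would leave. If $p$ joins $C$, the result is an escort with a strictly larger $z$-share. So $p$ gains and no member of $C$ loses, a contradiction. ∎

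In the outcomes we construct, pursuers are alone. They do not gain by joining a singleton, so it will suffice to check their moves to larger coalitions. In Theorems 6 and 8 we set $\rho_{\ge1}=\rho_{\ge2}=n$, and the reductions also output tables that implement the oracle.

**Theorem 6.** *There is a constant $\delta>0$ such that, for all $\gamma,\sigma\ge2$ with $P$ sufficiently large, satisfiability of formulas of size $m\le\delta P$ reduces in time $P^{O(1)}$ to both HDG-Nash and HDG-Individual with $\gamma$ colors and size bound $\sigma$.*

*Proof.* In each of two cases, we show that a satisfying assignment yields a Nash stable outcome and that an individually stable outcome yields a satisfying assignment.

**Case 1: $\sigma>100\gamma$.** Here $\sigma$ is large. Call $v$ *admissible* if it is primitive, $|v|\le\sigma$, $v(1)\ge3$ and $v(1)>v(2)$.

Among the $P$ vectors of size at most $\sigma$, the fraction divisible by $j\ge2$ is at most
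$$\prod_{i=1}^\gamma\frac{\sigma/j+i}{\sigma+i}\le\Big(\frac1j+\frac2\sigma\Big)^2.$$
Summing over $2\le j\le\sigma$ gives at most $\pi^2/6-1+o(1)$, so at least $0.34P$ vectors are primitive. Each of the conditions $v(1)=v(2)$, $v(1)=1$ and $v(1)=2$ holds for at most $P\gamma/(\gamma+\sigma)<P/100$ vectors. By the symmetry between colors 1 and 2, at least $P/8$ vectors are admissible.

Take the packing instance and give its options $o$ distinct admissible vectors $v_o$. Add private guests so that $o$ has exactly $v_o(1)$ elements. All keys and guests become agents of color 1. Add $\sigma m$ indifferent agents of each other color, and the pursuit gadget with $z=2$. The preferred palettes of a key are those of her options, all tied. A guest ties the palettes of her options with being alone, and ranks everything else lower.

Given disjoint options covering the keys, complete each such $o$ to composition $v_o$ with indifferent agents, and leave everyone else alone. Keys and guests are in their top classes. No pursuer gains by joining $v_o$, because $v_o(2)+1\le v_o(1)$. So the outcome is Nash stable.

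Conversely, in an individually stable outcome, Lemma 5 puts each key in a coalition with the palette of some $v_o$. Its members of color 1 all belong to $o$: this holds for keys by Lemma 5, and for guests because they would otherwise leave. As $v_o$ is primitive, there are at least $v_o(1)$ such members, so they form exactly $o$. We obtain disjoint options covering the keys.

**Case 2: $\sigma\le100\gamma$.** Here $\gamma$ is large. Let $h=\lceil\gamma/(8\sigma)\rceil$. Split the colors into $z$, a set of $h$ key colors, $h$ triples of guest colors, and $r=\gamma-1-4h\ge\gamma/2$ filler colors.

A *label* consists of a key color, one of the triples, and a vector $w$ of size $\sigma-2$ on the filler colors. The number of labels is $L=h^2\binom{r+\sigma-3}{\sigma-2}$. It satisfies
$$\frac PL=\frac{(\gamma+1)(\gamma+2)}{\sigma(\sigma-1)h^2}\prod_{i=0}^{\sigma-3}\frac{\gamma+i+3}{r+i}=O(1)\cdot\Big(1+\frac1\sigma+\frac{16}\gamma\Big)^{\sigma}=O(1).$$
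We can therefore give the variables and clauses distinct labels.

This case works directly with the formula. A variable has one *choice* for each of its two literals, and a clause has one choice for each literal in it. Consider a variable or clause whose label has key color $a$ and vector $w$. Create a key of color $a$. For each of its choices $o$, create a guest $g_o$ with her own color $b$ from the label's triple, and put $v_o=e_a+e_b+w$.

The vectors $v_o$ are distinct, primitive, and of size $\sigma$. For a guest color $b'$, the vector $v_o+e_{b'}$ is primitive of size $\sigma+1$, so its palette cannot occur in an outcome. Add $\sigma m$ indifferent agents of each filler color, and the pursuit gadget. The preferences are as follows.

- The preferred palettes of a key, all tied, are $v_o$ and $v_o+e_{b'}$ for her choices $o$ and all guest colors $b'$.
- For a clause choice $o$, the guest $g_o$ ties $v_o$, all $v_o+e_{b'}$, and being alone.
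- For the choice of literal $\ell$ by its variable, the guest $g_\ell$, of color $b$, ranks $v_\ell$ first. Next come all $v_o+e_b$ with $o$ a clause choice of $\ell$, and then being alone.

Guests rank all other palettes lower.

Given a satisfying assignment, form $v_\ell$ for each true literal $\ell$, and form $v_o$ for one true choice $o$ per clause. Leave everyone else alone. Apart from pursuers, only the guests of false literals are outside their top classes. Such a guest $g_\ell$ could gain only by joining a coalition of composition $v_o$, with $o$ a clause choice of $\ell$, or of composition $v_\ell-e_b$. Neither exists. Pursuers do not gain either, since every $v_o$ contains a guest color.

Conversely, in an individually stable outcome, each key lies in a coalition of composition $v_o$ for one of her choices. The guest in it must be $g_o$, since any other would leave. The variable keys thus define an assignment.

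Suppose a clause key uses a choice $o$ of a false literal $\ell$. No coalition has composition $v_\ell$, because it would have to contain the key of that variable. Hence $g_\ell$ is no better off than alone, and she gains by joining the clause key's coalition. All its members accept her, a contradiction. ∎

Individual stability is harder because the members of a coalition can share the work of vetoing outsiders. To exploit this, call ordered partitions $(A_t,B_t,C_t)$ of a set $U$ *rigid* if $A_s\cup B_t\cup C_u=U$ implies $s=t=u$.

**Lemma 7** (after [10]). *For $g$ divisible by 3, there is a rigid family of $\lambda^{g-o(g)}$ partitions of $[g]$.*

*Proof.* Let $g=3h$ and $D=\binom{2h}h$. There are $\binom{3h}hD$ ordered partitions into three parts of size $h$. Take a prime $p\in[6D,12D]$ and a set $S$ as in (T4). Choose $\alpha,\beta,r_1,\dots,r_g\in\mathbb Z_p$ independently and uniformly, and write $r(A)=\sum_{i\in A}r_i$. Call $(A,B,C)$ *marked* if
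$$\alpha+r(A),\qquad \beta+r(B),\qquad \tfrac12\big(\alpha+\beta+r([g]\setminus C)\big)$$
all lie in $S$. The third value is the mean of the first two, so for a marked partition all three are equal. A partition is thus marked with probability $|S|/p^2$, independently of $r$.

Fewer than $3D$ other partitions share a part with it in the same position. Given that it is marked, each of these is marked exactly when one nontrivial linear equation in $r$ holds, which has probability $1/p$. Keep the marked partitions that share no part in this way with another marked one. Their expected number is at least
$$\binom{3h}hD\cdot\frac{|S|}{2p^2}=\lambda^{g-o(g)}.$$
If $A_s\cup B_t\cup C_u=[g]$ for kept partitions $s,t,u$, then $(A_s,B_t,C_u)$ is a marked partition. It shares a part with each of $s,t,u$, so it equals all three. ∎

**Theorem 8.** *Fix $\varepsilon\in(0,\frac12)$. For all sufficiently large $\gamma$ and all $\sigma\ge3$, satisfiability of formulas of size $m\le(\lambda-\varepsilon)^\gamma$ reduces in time $(2^\gamma\sigma)^{O(1)}$ to HDG-Individual with $\gamma$ colors and size bound $\sigma$.*

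*Proof.* Products of rigid families on disjoint ground sets are rigid. Taking powers of one fixed family from Lemma 7, we construct a rigid family of at least $3m$ partitions of a set $U$ with $|U|\le\gamma-48$. Give each option $o$ of the packing instance its own partition $(A_o,B_o,C_o)$.

Color the keys and guests so that two of them differ whenever they lie in the same option or in intersecting options. Each element conflicts with at most 45 others, so 46 colors suffice. Use two more colors $f$ and $z$, and one color for each element of $U$.

If option $o$ has colors $c_1<c_2<c_3$, put
$$v_o=e_{c_1}+e_{c_2}+e_{c_3}+(\sigma-3)e_f,$$
and give its three elements the *duties* $A_o,B_o,C_o$ in this order. By the coloring, different options containing the same element have different vectors.

For each option $o$ containing her, a key or guest puts into her top class $v_o$ and all $v_o+e_k$ with $k\in U$ outside her duty in $o$. For keys these are the preferred palettes. Guests also put being alone in the top class, and rank all other palettes lower.

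For each $k\in U$, add one *probe* of color $k$. She ranks all $v_o+e_k$ first, being alone second, and everything else last. Add $\sigma m$ indifferent agents of color $f$, and the pursuit gadget.

Given disjoint options covering the keys, complete each with $\sigma-3$ indifferent agents and leave everyone else alone. Keys and guests are in their top classes, and pursuers cannot gain. Each probe is vetoed in each non-singleton coalition, because the three duties cover $U$. So the outcome is individually stable.

Conversely, take an individually stable outcome. The vectors $v_o+e_k$ are primitive of size $\sigma+1$, so their palettes do not occur. Hence each probe is alone, and by Lemma 5 each key lies in a coalition $C$ whose composition $v$ is that of an option.

Each of the three keys or guests in $C$ belongs to an option with vector $v$, by Lemma 5 or because she would otherwise leave. Call these options $s,t,u$, in the order of colors. Every probe wants to join $C$ and must be vetoed, so $A_s\cup B_t\cup C_u=U$. Rigidity gives $s=t=u$. Thus the coalitions of the keys yield disjoint options covering all keys. ∎

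*Proof of Theorem 1.* Part 1 follows from Theorems 3 and 4.

For part 2, given a formula of large size $m$, choose a pair in $\mathcal F$ with $m^3\le Q\le m^{O(1)}$. If $P\ge\sqrt Q$, then $\delta P\ge m$ and Theorem 6 applies. Otherwise we are in the case of individual stability with $\sigma\ge3$, and $2^\gamma>\sqrt Q$. Then $1.8^\gamma\ge Q^{1/3}\ge m$ and Theorem 8 applies. Either reduction takes time $m^{O(1)}$, so the assumed algorithm decides satisfiability in time $2^{m^{o(1)}}$. ∎

### 4.2 The Two XP Algorithms

Both remaining reductions produce *full instances*, defined as follows.

- We have $n=\rho\sigma$ and $\rho_{\ge1}=\rho_{\ge2}=\rho$, so every coalition of an outcome has size exactly $\sigma$.
- Colors are *active* or *passive*. Passive agents are indifferent, and there are fewer than $\sigma$ active agents.
- Each active agent has a ranked list of non-homogeneous compositions, of size $\sigma$ (*seats*) or $\sigma+1$ (*lures*). Below the list come all homogeneous palettes, tied, and then all the rest.

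**Lemma 9.** *In an individually stable outcome of a full instance, every active agent occupies one of her seats. In any outcome, an active agent in one of her seats can gain only by creating one of her lures.*

*Proof.* Since $\sigma$ and $\sigma+1$ are coprime, compositions of these two sizes share a palette only if they are homogeneous. No coalition containing an active agent is homogeneous, as there are too few active agents. So an active agent outside her seats prefers being alone. The second statement follows because joining a coalition creates a composition of size $\sigma+1$. ∎

Let $G$ be a graph on the vertex set $[N]$. We store a vertex $u$ as the presence of $u$ agents of a passive *data color*. A passive *padding color* brings every seat to size $\sigma$. The oracles below can be evaluated in time polynomial in $n$.

**Theorem 10.** *For all $\gamma\ge7$ and $\tau\ge4$, and some $k\ge\gamma^2\tau/200$, $k$-Clique on $N$ vertices reduces to both HDG problems with $\gamma$ colors, at most $\tau$ preference lists, and $n\le f(\gamma,\tau)N$ agents. Here $f$ is computable and the reduction takes time $n^{O(1)}$.*

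*Proof.* Put $d=\lfloor(\gamma-3)/4\rfloor$, $h=\gamma-3-2d$ and $t_0=\lfloor(\tau-2)/2\rfloor$. The *blocks* are the $q=ht_0\ge2$ pairs $(c,t)\in[h]\times[t_0]$. Each block will select $d$ vertices, and $k=dq\ge\gamma^2\tau/200$. Number the $J=\binom q2$ unordered pairs of blocks from $0$ to $J-1$.

The active colors are $1,\dots,h$ and two further colors $y,y'$. There are two agents $L_{c,t},R_{c,t}$ of color $c$ for each block $(c,t)$, as well as $J$ agents of color $y$ and $2^J-1$ of color $y'$. Let $A$ be the number of active agents, and put $\sigma=2dN+A+1$.

There are $2d$ data colors and a padding color, with $(q+J)\sigma$ agents each. Add fewer than $\sigma$ further padding agents so that $\sigma$ divides $n$. There are two kinds of seats.

- For a block $(c,t)$ and $a\in[N]^d$, the *selector* $S(c,t,a)$ has two agents of color $c$. It stores $a$ in the first $d$ data colors and $t$ in the next one.
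- Take the $j$-th pair of blocks, and $a,b\in[N]^d$ whose $2d$ entries are distinct and pairwise adjacent. The corresponding *tester* has one agent of color $y$ and $2^j$ of color $y'$, and stores $(a,b)$. We say it *assigns* $a$ and $b$ to the two blocks.

Order $[N]^d$ lexicographically. For fixed $t$, all agents $L_{c,t}$ share one list. For every $c$ and $a$, this list places at level $a$ the selector $S(c,t,a)$ and all lures $T+e_c$ such that the tester $T$ assigns $a$ to $(c,t)$. The agents $R_{c,t}$ share the reversed list. Agents of colors $y,y'$ list all testers $T$ and all $T+e_c$ with $c\in[h]$, at a single level. Together with the indifferent order, this gives $2t_0+2\le\tau$ orders.

Given a $k$-clique, split it into one $d$-tuple per block. Form the corresponding $q$ selectors and $J$ testers, and group the remaining passive agents arbitrarily into coalitions of size $\sigma$. Agents of colors $y,y'$ are at their top level. Every lure that $L_{c,t}$ or $R_{c,t}$ can create is at her current level. By Lemma 9 the outcome is Nash stable.

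Conversely, take an individually stable outcome. By Lemma 9, $L_{c,t}$ occupies a selector $S(c,t,a_{c,t})$, and its other member of color $c$ must be $R_{c,t}$.

All agents of colors $y,y'$ are in testers. So there are exactly $J$ testers, and their numbers $2^j$ sum to $2^J-1$. A sum of $J$ powers of two has $J$ binary ones only if the powers are distinct. Hence every pair of blocks has a tester.

If a tester assigned a tuple other than $a_{c,t}$ to the block $(c,t)$, then one of $L_{c,t},R_{c,t}$ would gain by joining it and would be accepted. So all testers agree with the selectors, and the selected vertices form a $k$-clique. ∎

**Theorem 11.** *For all $\gamma\ge4$ and $\rho\ge2$, and some $k\ge\gamma\rho/12$, $k$-Clique on $N$ vertices reduces in time $n^{O(1)}$ to both HDG problems with $\gamma$ colors, $\rho_{\ge1}=\rho_{\ge2}=\rho$, and $n=O(\rho(\rho+\gamma)N)$ agents.*

*Proof.* Put $d=\gamma-3$, $q=\lfloor\rho/2\rfloor$, $k=dq$ and $\sigma=(q+d)N+q+1$. The active agents are the pairs $(i,u)\in[q]\times[N]$, all of color 1. There are $q^2$ agents of a passive *tag color*, $qN$ agents of each of $d$ data colors, and enough padding agents to make $n=\rho\sigma$. The number of padding agents is at least $q\sigma$.

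For $i\in[q]$ and an ordered $d$-clique $a$, the seat $S(i,a)$ has $N$ agents of color 1 and $i$ tag agents, and stores $a$. Agent $(i,u)$ lists:

- $S(i,a)$ and $S(i,a)+e_1$, at level 0 if $u$ occurs in $a$ and at level 2 otherwise;
- $S(j,b)+e_1$ for $j\ne i$, at level 1, if some vertex of $b$ is equal or non-adjacent to $u$.

Higher levels are better. By Lemma 9, in an individually stable outcome the $N$ agents $(i,\cdot)$ occupy one common seat $S(i,a_i)$, for each $i$. The supply of passive agents allows such an outcome to be formed for every choice of $d$-cliques $a_1,\dots,a_q$.

In such an outcome, every coalition accepts a newcomer of color 1. Agent $(i,u)$ has a deviation exactly when $u$ occurs in $a_i$ and some other $a_j$ contains a vertex equal or non-adjacent to $u$. So the outcome is stable, under either notion, if and only if $a_1,\dots,a_q$ together form a $k$-clique. ∎

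Smaller values of $k$ are covered by adding universal vertices to $G$. Consequently, an algorithm for HDG with running time $f(\gamma,\tau)n^{o(\gamma^2\tau)}$ or $f(\gamma,\rho)n^{o(\gamma\rho)}$ would solve $k$-Clique in time $f'(k)N^{o(k)}$.

## 5. Individual Stability with Three Colors

With a size bound, Theorem 6 shows that HDG-Individual is NP-hard already for two colors. Without bounds, two colors always admit an individually stable outcome [3], so the following theorem is best possible.

**Theorem 12.** *Deciding whether a hedonic diversity game with three colors has an individually stable outcome is NP-complete, with no bound on the size or number of coalitions.*

*Proof.* Stability can be checked in polynomial time. For hardness, take the packing instance and number its options $1,2,\dots$. Add private guests so that option $i$ has exactly $2i$ guests, and put $v_i=(1,2i,1)$.

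Keys get color 1 and guests get color 2. Add one *helper* of color 3 per key, and one *spare* agent of each of the colors 2 and 3. A key or guest *owns* $v_i$ if she belongs to option $i$. Helpers own every $v_i$, and spares own none. Write $\langle X\rangle$ for the indifference class of all palettes with support exactly $X$. The preferences are
$$\begin{aligned}
\text{color 1}:&\quad\text{owned}\succ\langle1,2\rangle\succ\langle1,3\rangle\succ\langle1\rangle\succ\text{the rest},\\
\text{color 2}:&\quad\text{owned}\succ\langle2,3\rangle\succ\langle1,2\rangle\succ\langle2\rangle\succ\text{the rest},\\
\text{color 3}:&\quad\text{owned}\succ\langle1,3\rangle\succ\langle2,3\rangle\succ\langle3\rangle\succ\text{the rest},
\end{aligned}$$
where the owned palettes are tied.

Given disjoint options covering the keys, add a helper to each. Put the unused guests and both spares into one coalition, which has support $\{2,3\}$. Only the members of this last coalition are outside their top classes. A move by one of them creates a homogeneous palette, $(1,2i+1,1)$ or $(1,2i,2)$, and none of these is an improvement. So the outcome is stable.

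Conversely, take an individually stable outcome. Call an agent *free* if her coalition has at most two colors. An agent who is not free owns her palette, since she would otherwise leave. In particular, both spares are free.

Suppose some key is free, so that every color has a free agent. Assume that a coalition $C$ has support $\{2,3\}$, and let $D$ be the coalition of a free key.

- If $D$ has support $\{1\}$ or $\{1,3\}$, a member of $C$ of color 3 has an IS-deviation to $D$.
- If $D$ has support $\{1,2\}$, a member of $D$ of color 2 has an IS-deviation to $C$.

So no coalition has support $\{2,3\}$. By the cyclic symmetry of the preferences, no coalition has exactly two colors. But then a free key has an IS-deviation to the homogeneous coalition of the spare of color 2, a contradiction.

Hence every key has a palette $v_i$ that she owns. Her coalition has at least $2i$ members of color 2, all of whom own $v_i$, so it contains all guests of option $i$. Keys in the same coalition would own the same $v_i$, which is impossible. These options are therefore disjoint and cover the keys. ∎

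## 6. Conclusions and Future Work

Theorem 1 determines the fixed-parameter complexity of HDG up to a constant factor in the top exponent, and it shows where Nash and individual stability part ways. The finer bounds leave three gaps.

For Nash stability, our exponent exceeds the size of the encoded formulas by a factor of $O(\log\log P)$. A $2^{O(d)}$ algorithm for integer programming in $d$ variables would remove this factor, but whether one exists is open [15].

For individual stability with fixed $\sigma\ge3$, Theorem 8 encodes formulas of size $\lambda^{\gamma-o(\gamma)}$. Theorem 4 has the matching running time $2^{\lambda^{\gamma+o(\gamma)}}$ whenever $n\le2^{2^{o(\gamma)}}$. For arbitrary $n$, Theorem 3 gives only the base 2 in place of $\lambda$, and we have not closed this gap.

Finally, the XP exponents are shown to be optimal only relative to Clique. The reduction for $\gamma+\tau$ uses many coalitions and the one for $\gamma+\rho$ uses many preference lists, so the optimal exponent for $\gamma+\tau+\rho$ remains open.
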